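\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Schwarz lemmas associated to finitely generated subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waldschmidt conjectured that a finitely generated subgroup $\Gamma$ of $\C^n$ satisfies a Schwarz lemma whose exponent is, up to $\eps$, its Dirichlet exponent $\mu$. Roy showed that some condition of distribution is needed. For the approximate Schwarz lemma we find the exact condition, for every $\Gamma$ and every exponent: the only obstruction is a covering by too few thin polydiscs. It follows that the conjecture holds as soon as the nonzero determinants formed from elements of $\Gamma$ of size $H$ are at least $\exp(-H^{\mu})$. We also prove it, with no Diophantine hypothesis, for groups of logarithms of algebraic numbers with $\mu\geq 4n+1$.
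\end{abstract}

\maketitle

\section{Introduction}

An entire function of one variable with many zeros in a disc must grow quickly outside that disc. This is the Schwarz lemma, the analytic half of the classical transcendence proofs. In several variables it is not enough to count the zeros, since their position matters. The sets that come up in transcendence theory are finite pieces of finitely generated subgroups of $\C^n$, and in 1979 Waldschmidt \cite[Chap.~7]{Wa79} proposed what the Schwarz lemma for such sets should be.

In this paper we study his problem by dilating plurisubharmonic (psh) functions, at different rates in different directions, while keeping track of a volume.

\subsection{The Dirichlet exponent}

Let $\Gamma=\Z\gamma_1\oplus\dots\oplus\Z\gamma_\ell$ be a subgroup of rank $\ell$ which spans $\C^n$ over $\C$, and let
$$\Gamma_N:=\Big\{\sum h_j\gamma_j: h_j\in\Z,\ |h_j|\leq N\Big\},\qquad c:=8\sum|\gamma_j|.$$
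We write $B_r$ for the open euclidean ball of radius $r$, $B:=B_1$, and $|f|_r:=\sup_{B_r}|f|$.

\begin{definition}
We say that $\Gamma$ \emph{satisfies a Schwarz lemma with exponent $m$} if for all large $N$, all $t\geq1$, and all entire functions $f$ vanishing to order at least $t$ on $\Gamma_N$,
$$\log|f|_r\leq\log|f|_R-tN^m\log(R/r)\qquad\text{for } R\geq r\geq cN.$$
\end{definition}

The \emph{Dirichlet exponent} of $\Gamma$ is
$$\mu=\mu(\Gamma):=\min_{W}\frac{\ell-\rk(\Gamma\cap W)}{n-\dim W},$$
where $W$ runs over the complex subspaces other than $\C^n$. By linear algebra on $\C^n/W$, some nonzero polynomial of degree $O(N^\mu)$ vanishes on $\Gamma_N$. So no exponent larger than $\mu$ is possible. Waldschmidt's conjecture \cite[Conj.~7.1.10]{Wa79} predicts, for $t=1$, that every exponent smaller than $\mu$ is possible. Roy \cite{Roy1} showed that this fails without a condition on the distribution of $\Gamma$ (see also \cite[Sect.~3.1.4]{Wa09}). The problem is thus to find the right condition, and to verify it for groups of arithmetic interest.

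\subsection{The covering condition}

Let $S_N:=(cN)^{-1}\Gamma_N\subset\overline B_{1/8}$. By a \emph{polydisc with depths $L_1,\dots,L_n$} we mean a set $\{|z_i|\leq e^{-L_i},\ 1\le i\le n\}$, where $z_i$ are any orthonormal coordinates on $\C^n$.

\begin{definition}
Let $m>0$. We say that $\Gamma$ satisfies the \emph{covering condition} $(C_m)$ if the following holds for every $\eps>0$ and all large $N$. For any polydisc with depths $1\leq L_i\leq N^m$, at least $N^{-\eps}L_1\cdots L_n$ translates of it are needed to cover $S_N$.
\end{definition}

Taking polydiscs which are thin transversally to a subspace $W$, one sees that $(C_m)$ implies $m\leq\mu$.

\subsection{Main results}

Our first result characterizes the groups that satisfy the approximate Schwarz lemma, in which $f$ is only assumed to be small on $\Gamma_N$. Nothing is assumed about the arithmetic nature of $\Gamma$.

\begin{mainthm}{A}\label{A}
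For any $\Gamma$ and any $m>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ satisfies $(C_m)$.
\item[(ii)] For every $\eps>0$ and all large $N$, every psh function $u\leq0$ on $B$ satisfies
$$\sup_{B_{1/2}}u\leq N^{-\eps}\sup\{u(z):\operatorname{dist}(z,S_N)\leq e^{-N^m}\}.$$
\item[(iii)] For every $\eps>0$ and all large $N$, every holomorphic function $f$ with $|f|\leq1$ on $B$ and $|f|\leq e^{-N^m}$ on $S_N$ satisfies $|f|\leq e^{-N^{m-\eps}}$ on $B_{1/2}$.
\end{enumerate}
If they hold, then $\Gamma$ satisfies a Schwarz lemma with exponent $m-\eps$ for every $\eps>0$.
\end{mainthm}

The usual ``technical hypotheses'' of transcendence theory ask for lower bounds of the form $\exp(-H^\eps)$. The second result says that much less is needed here.

\begin{mainthm}{B}\label{B}
Assume that for every $\eps>0$ and all large $H$, any $\C$-linearly independent $v_1,\dots,v_n\in\Gamma_H$ satisfy
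$$|\det(v_1,\dots,v_n)|\geq\exp(-H^{\mu+\eps}).$$
Then $\Gamma$ satisfies $(C_\mu)$, and hence Waldschmidt's conjecture holds for $\Gamma$.
\end{mainthm}

By Liouville's inequality this applies, for instance, to every $\Gamma\subset\overline{\mathbb Q}{}^n$.

Now let $\mathcal L:=\exp^{-1}(\overline{\mathbb Q}{}^*)$ be the space of logarithms of algebraic numbers. Subgroups of $\mathcal L^n$ are the ones that occur in Schneider's method for the exponential function. For them the determinants above are polynomials in logarithms, and lower bounds are not known in general. The covering condition can nevertheless be verified.

\begin{mainthm}{C}\label{C}
Let $\Gamma\subset\mathcal L^n$ and assume that $\mu\geq4n+1$. Then $\Gamma$ satisfies $(C_\mu)$, and hence Waldschmidt's conjecture holds for $\Gamma$.
\end{mainthm}

Two things are not proved here. Groups of logarithms with $\mu<4n+1$ are only covered conditionally, by Theorem \ref{B}. Also, $(C_m)$ is necessary for the approximate Schwarz lemma but not for the one with exact zeros, which needs no condition at all when $n=1$.

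\subsection{Outline of proofs}

The main step is the implication (i)$\Rightarrow$(ii). We prove a more general statement, Proposition \ref{main}, which is suited to induction. It concerns a euclidean lattice $\Lambda$ mapped to $\C^n$, with a copy of a thin ellipsoid $Q$ placed at each short lattice point. To each sublattice $\Lambda'$ we attach a number $F(\Lambda')$, the logarithm of its density times the product of the depths of the ellipsoid that it spans together with $Q$. The covering condition implies that $F$ is essentially maximal at $\Lambda$.

If $F$ is also maximal at a suitable proper sublattice, the problem splits into one for the sublattice and one for the quotient. If not, we dilate around a well chosen lattice point. In the $s$ directions where the set is thick, we pass to a cell which contains a fraction $M^{-s}$ of the points, and on which a given psh function is $M$ times closer to being pluriharmonic. In the other $n-s$ directions, and for $Q$, we divide the depths by $M$. Both $F(\Lambda)$ and $F(0)$ then drop by $n\log M$, so the hypothesis is preserved and we have reached a smaller problem.

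For Theorems \ref{B} and \ref{C} we show that if $(C_\mu)$ fails, then too many independent elements of $\Gamma_H$ lie within $\exp(-H^\mu)$ of a subspace. For logarithms this is ruled out by a transcendence argument.

\subsection{Related work}

Schwarz lemmas for cartesian products go back to Schneider and Lang; see \cite{Gra}. Bombieri--Lang \cite{BL} treated sets that are well distributed in a ball, and their result was extended by Masser, Moreau and Waldschmidt. This gives the conjecture for certain dense subgroups of $\C^n$ or $\R^n$ \cite[Chap.~7]{Wa79}. The closest earlier results are those of Roy, for semi-cartesian products under a condition of distribution \cite{Roy1} and for perturbations of products \cite{Roy2}.

For polynomials with exact zeros the exponent $\mu$ is given by Masser's zero estimate \cite{Mas}. For an arbitrary finite set, Moreau \cite{Mor} proved a Schwarz lemma beyond a radius which depends on the set (see also Nivoche \cite{Niv}). The difficulty in Waldschmidt's conjecture is to bring this radius down to the size of the set.

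Several ideas below are borrowed. Splitting along an extremal sublattice is the Harder--Narasimhan argument of Stuhler and Grayson \cite{Stu,Gry}, and a filtration by subgroups plays a similar role in the work of Fischler--Nakamaye \cite{FN} on Seshadri constants and interpolation. The search for a small cell on which a function grows slowly is in the spirit of Donnelly--Fefferman \cite{DF}. Section \ref{seclog} proves an approximate form of a theorem of Waldschmidt \cite{Wa81}, using Laurent's interpolation determinants \cite{Lau} and Philippon's zero estimate \cite{Phi}.

\section{Preliminaries}

Throughout, $C$ denotes constants that depend only on $\ell$ and $n$, and from Section \ref{seccov} on also on $\Gamma$.

\subsection{Ellipsoids and convexity}

An \emph{ellipsoid} is a set $Q=G^{1/2}\overline B\subset\C^n$, where $G$ is a positive definite hermitian matrix. If $Q\subset B$ we write its semi-axes as $e^{-d_i(Q)}$, with $0<d_1(Q)\leq\dots\leq d_n(Q)$. We call these numbers the \emph{depths} of $Q$ and set
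$$\Pi(Q):=d_1(Q)\cdots d_n(Q).$$
By the min-max principle no depth increases if $Q$ is enlarged, or replaced by its image under an expanding linear map. For $t>0$ we let $Q^t$ be the ellipsoid with the same axes as $Q$ and depths $td_i(Q)$.

\begin{lemma}\label{convex}
Let $u\leq0$ be psh on a domain $\Omega$, and let $Q\subset B$ be an ellipsoid.
\begin{enumerate}
\item[(a)] The function $t\mapsto\sup_{Q^t}u$ is convex on the interval where $Q^t\subset\Omega$.
\item[(b)] If $\Omega=B$ and $t\geq1$, then $\sup_Qu\geq t\sup_{Q^{1/t}}u$.
\item[(c)] If $Z$ is compact and balanced, $A\geq1$ and $a+2AZ\subset\Omega$, then
$$\sup_{a+Z}u\geq(1+\log_2A)\sup_{a+AZ}u.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates along the axes of $Q$, the function $\tau\mapsto\sup_{|z|\leq1}u(e^{-\tau d_1}z_1,\dots,e^{-\tau d_n}z_n)$ is subharmonic and independent of $\operatorname{Im}\tau$. This gives (a), and (b) follows since the function is nonpositive. In the same way $t\mapsto\sup_{a+2^tZ}u$ is convex, and it is nonpositive at $t=1+\log_2A$. This gives (c).
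\end{proof}

\subsection{Lattices}

For a lattice $\Lambda$ in a euclidean space let $\deg\Lambda:=-\log\operatorname{covol}\Lambda$, with $\deg0=0$. Sublattices are always taken to be primitive, and are viewed as lattices in their real span. A sublattice is \emph{proper} if it is different from $\Lambda$.

\begin{lemma}\label{cover}
If $\deg\Lambda'\leq\deg\Lambda+\log A$ for all sublattices $\Lambda'$ of corank one, then the covering radius of $\Lambda$ is at most $CA$.
\end{lemma}

\begin{proof}
The kernel of a primitive vector $w$ of the dual lattice has covolume $\|w\|\operatorname{covol}\Lambda$. So the first minimum of the dual lattice is at least $1/A$. By the transference theorem (see e.g.\ \cite{Ban}), the product of this minimum and the covering radius of $\Lambda$ is at most $C$.
\end{proof}

We call a lattice \emph{dense} if it is nonzero and has covering radius at most $1/4$.

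\begin{lemma}\label{dense}
Every lattice $\Lambda'$ has a sublattice $\Lambda''$, either zero or dense, with $\deg\Lambda''\geq\deg\Lambda'-C$.
\end{lemma}

\begin{proof}
Take $\Lambda''$ maximizing $\deg\Lambda''-C_1\rk\Lambda''$, for a large constant $C_1$, and apply Lemma \ref{cover}.
\end{proof}

\subsection{A zero estimate}

Let $T\subseteq(\C^*)^n$ be a subtorus of dimension $e$ with Lie algebra $R\subseteq\C^n$, and let $p_I$ be the Pl\"ucker coordinates of the lattice $R\cap\Z^n$. We write $\operatorname{ht}(T):=(\sum p_I^2)^{1/2}$ for its covolume. The projection of $T$ to the coordinates in $I$ has degree $|p_I|$, so the degree of $T$ in $(\mathbb P^1)^n$ is at least $\operatorname{ht}(T)$. Philippon's theorem \cite[Th.~2.1]{Phi} (see also \cite[Chap.~5]{Wa00}) therefore contains the following.

\begin{theorem}\label{zero}
Let $\Xi\subset(\C^*)^n$ be a finite set containing the identity. Assume that a nonzero polynomial of degree at most $D$ in each variable vanishes on all products of $n$ elements of $\Xi$. Then there is a subtorus $T$ of dimension $e<n$ with
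$$\#(\Xi T/T)\operatorname{ht}(T)D^e\leq CD^n.$$
\end{theorem}

\section{Passing to a small cell}\label{seccell}

Let $1\leq s\leq n$ and $M\geq1$. For $1\leq i\leq s$ let $a_i\geq b_i\geq0$ with $a_i^2+b_i^2=1$, and set
\begin{equation}\label{delta}
\delta_i:=\max\big(a_i/M,\sqrt{a_ib_i/M}\big),\qquad \mathcal E:=\Big\{\zeta\in\C^s:\sum|\zeta_i|^2/\delta_i^2\leq1\Big\}.
\end{equation}
Then $\delta_i\leq1$, and the choice is made so that
\begin{equation}\label{fraction}
(\delta_i/a_i)\min(1,\delta_i/b_i)=1/M,
\end{equation}
where the minimum is $1$ if $b_i=0$.

\begin{lemma}\label{cell}
Let $v\leq0$ be psh on the polydisc of radius $408$ in $\C^s$, with $\sup_{|\zeta|\leq2}v\geq-D$. Then there are a point $\zeta^0$ with $|\operatorname{Re}\zeta^0_i|\leq a_i/(4s)$ and $|\operatorname{Im}\zeta^0_i|\leq b_i/(4s)$, and a pluriharmonic function $h$ near $\zeta^0+20\mathcal E$, such that on $\zeta^0+20\mathcal E$ we have
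$$v\leq h,\qquad h\geq-CD,\qquad \text{the mean of } h-v \text{ is at most } CD/M.$$
\end{lemma}

\begin{proof}
Choose $\zeta^0$ at random, with independent real and imaginary parts uniformly distributed in the given intervals. Let $\nu_i$ be the law of $\zeta_i^0+w_i$, where $w_i$ is independent and uniform in the disc of radius $100\delta_i$. It is supported in the disc of radius $r:=102$, and by \eqref{fraction} its density is at most $C/(M\delta_i^2)$. Since $a_i\geq1/\sqrt2$, it is also an average of uniform measures on segments of length at least $1/C$. Its logarithmic potential is therefore bounded below by $-C$.

Let $\sigma$ be the uniform probability measure on the circle of radius $r$. If $g\leq0$ is subharmonic on the disc of radius $4r$, then
\begin{equation}\label{onevar}
\int_{|\zeta|\leq 2r}\Delta g\leq C\int|g|\,d\sigma,\qquad\int|g|\,d\nu_i\leq C\int|g|\,d\sigma.
\end{equation}
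To see this, write $g$ on the disc of radius $3r$ as a nonpositive harmonic function plus a Green potential, and evaluate at a point of the circle where $g\geq\int g\,d\sigma$. This gives the first bound. For the second, the mass in $|\zeta|\leq2r$ is handled by the first bound and the bound on the potential of $\nu_i$. The rest of $g$ is harmonic and nonpositive on $|\zeta|<2r$, and is handled by Harnack's inequality.

By the Poisson inequality $\int|v|\,d\sigma^{\otimes s}\leq CD$. We now apply \eqref{onevar} one variable at a time. This gives $\int|v|\,d\nu_1\cdots d\nu_s\leq CD$. It also shows that the function $v_i(\zeta_i)$, obtained by integrating $v$ against the $\nu_j$ with $j\neq i$, has Riesz mass at most $CD$ on the disc of radius $r$.

Let $U$ be the polydisc with center $\zeta^0$ and radii $100\delta_i$. By the above, the mean of $|v|$ over $U$ has expectation at most $CD$. By the bound on the density of $\nu_i$, the mean of $\sum\delta_i^2\Delta_{\zeta_i}v$ over $U$ has expectation at most $CD/M$. We fix $\zeta^0$ for which both means are at most three times their expectations. Then $w(y):=v(\zeta_1^0+\delta_1y_1,\dots,\zeta^0_s+\delta_sy_s)$ satisfies
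$$\int_{B_{100}}|w|\leq CD,\qquad\int_{B_{100}}\Delta w\leq CD/M.$$

Let $w_1\geq w$ be the convolution of $w$ with a fixed radial mollifier of radius $10$. Then $\int_{B_{80}}(w_1-w)\leq CD/M$. The coefficients of $i\partial\bar\partial w$ are dominated by its trace, so $|\partial\bar\partial w_1|\leq CD/M$ on $B_{80}$. By the Poincar\'e homotopy formula $i\partial\bar\partial w_1=d\eta$, with $\eta$ real and $|\eta|\leq CD/M$. Solve $\bar\partial g=\eta^{0,1}$ on $B_{80}$ with an $L^2$ estimate. Interior estimates give $|g|\leq CD/M$ on $B_{40}$, and $\varphi:=2\operatorname{Im}g$ satisfies $\partial\bar\partial\varphi=\partial\bar\partial w_1$.

Thus $h:=w_1-\varphi+\sup_{B_{40}}|\varphi|$ is pluriharmonic on $B_{40}$, with $w\leq h\leq CD/M$ and $\int_{B_{40}}(h-w)\leq CD/M$. By the mean value property $h(0)\geq-CD$, and Harnack's inequality gives $h\geq-CD$ on $\overline B_{20}$.
\end{proof}

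\section{Lattices of ellipsoids}

\subsection{Configurations}

A \emph{configuration} consists of a euclidean space $(E,\|\cdot\|)$ of dimension $\ell$, a lattice $\Lambda\subset E$ of full rank, a real linear map $\pi:E\to\C^n$, and an ellipsoid $Q=G^{1/2}\overline B$. The \emph{hull} $P(\Lambda')$ of a sublattice $\Lambda'$ is the ellipsoid with matrix
$$G+\sum_j\pi(e_j)\pi(e_j)^*,$$
where $e_j$ is an orthonormal basis of the real span of $\Lambda'$. It contains $Q$ and the image of the unit ball of that span, and it increases with $\Lambda'$. We write $P:=P(\Lambda)$ and require that $P\subseteq\overline B_{1/4}$. In particular all depths of all hulls are larger than $1$. Let
$$F(\Lambda'):=\deg\Lambda'+\log\Pi(P(\Lambda')),\qquad S(t):=\{\pi\lambda:\lambda\in\Lambda,\ \|\lambda\|\leq t\}.$$
Finally let $\Theta\geq1$ be the least constant such that
$$\sup_{S(1)+Q}u\geq\Theta\sup_Pu$$
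for all psh functions $u\leq0$ on $B$. It is finite by Lemma \ref{convex}(c).

We consider families of configurations with fixed $\ell$ and $n$, indexed by a parameter $N$ in an unbounded set of positive numbers.

\begin{definition}
A family is \emph{admissible} if, as $N\to\infty$,
$$\log\Pi(Q)=O(\log N)\qquad\text{and}\qquad\max_{\Lambda'}F(\Lambda')\leq F(\Lambda)+o(\log N).$$
\end{definition}

\begin{proposition}\label{main}
Every admissible family satisfies $\Theta=N^{o(1)}$.
\end{proposition}

The proof, by induction on $\ell+n$, takes up this section. The cases $\ell=0$ and $n=0$ are trivial. All terms $N^{o(1)}$ below are uniform in $u$.

We will use the induction hypothesis in the following form: if $u\leq0$ is psh on $a+B_{3/4}$, then
\begin{equation}\label{local}
\sup_{a+S(1/4)+Q/4}u\geq N^{o(1)}\sup_{a+P}u.
\end{equation}
To get \eqref{local} from the proposition, replace $(\|\cdot\|,\pi,Q)$ by $(4\|\cdot\|,2\pi,Q/2)$. This halves all hulls and preserves admissibility. Then apply the proposition to $u(a+z/2)$, and pass from $P/4$ to $P$ by Lemma \ref{convex}(c).

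\subsection{Two reductions}

From now on we assume the proposition for smaller values of $\ell+n$.

\begin{lemma}\label{shallow}
If the family is admissible and $d_1(Q)=N^{o(1)}$, then $\Theta=N^{o(1)}$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector along the longest axis of $Q$, and let $p$ be the orthogonal projection to $e^\perp$. The configuration $(E,\Lambda,p\pi,pQ)$ has hulls $pP(\Lambda')$. Let $Y$ be any of the hulls $P(\Lambda')$. By interlacing $d_i(pY)\leq d_{i+1}(Y)$. Since $Y\cap\C e$ has radius at least $e^{-d_1(Q)}$, comparing volumes gives $\sum d_i(Y)\leq\sum d_i(pY)+d_1(Q)$. Hence
$$0\leq d_{i+1}(Y)-d_i(pY)\leq d_1(Q),\qquad d_1(Y)\leq d_1(Q).$$
So $\Pi(Y)=N^{o(1)}\Pi(pY)$, and the projected family is admissible.

Given $u\leq0$ psh on $B$, apply \eqref{local} to $v(w):=\sup_{|\tau|\leq1/4}u(w+\tau e)$, $w\in e^\perp$. We get a point $z\in S(1/4)+Q/4$ with $v(pz)\geq N^{o(1)}\sup_Pu$. Note that $|z|\leq1/8$. Apply Lemma \ref{convex}(c) to the discs in $z+\C e$ with center $z$ and radii $\frac12e^{-d_1(Q)}$ and $3/8$. The smaller disc lies in $S(1)+Q$, and the supremum of $u$ on it is at least $Cd_1(Q)v(pz)$.
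\end{proof}

\begin{lemma}\label{split}
If the family is admissible and there are dense proper sublattices $\Lambda'$ with $F(\Lambda')\geq F(\Lambda)-o(\log N)$, then $\Theta=N^{o(1)}$.
\end{lemma}

\begin{proof}
Let $E'$ be the span of $\Lambda'$ and $P':=P(\Lambda')$. The family $(E',\Lambda',\pi,Q)$ is admissible. Let $\Lambda''$ be the orthogonal projection of $\Lambda$ to $E'^\perp$, and consider $(E'^\perp,\Lambda'',\pi,P')$. The sublattices of $\Lambda''$ are the projections of the sublattices $\Lambda_1\supseteq\Lambda'$. Such a projection has hull $P(\Lambda_1)$ and degree $\deg\Lambda_1-\deg\Lambda'$, so this family is admissible too. Both families have rank less than $\ell$.

Given $u$, by \eqref{local} there is $\lambda''\in\Lambda''$ with $\|\lambda''\|\leq1/4$ and
$$\sup_{\pi\lambda''+P'/4}u\geq N^{o(1)}\sup_Pu.$$
Since $\Lambda'$ is dense, $\lambda''$ has a lift $\lambda\in\Lambda$ with $\|\lambda-\lambda''\|\leq1/4$. Then $\pi\lambda''+P'/4\subset\pi\lambda+P'$. By \eqref{local} for $\Lambda'$, with $a=\pi\lambda$, there is $\lambda'\in\Lambda'$ with $\|\lambda'\|\leq1/4$ and
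$$\sup_{\pi(\lambda+\lambda')+Q}u\geq N^{o(1)}\sup_{\pi\lambda+P'}u\geq N^{o(1)}\sup_Pu.$$
As $\|\lambda+\lambda'\|\leq1$, this proves the lemma.
\end{proof}

\subsection{The dilation}

\begin{lemma}\label{dilate}
Consider an admissible family. Assume that there is $\gamma>0$ such that $d_1(Q)\geq N^\gamma$, and such that $F(\Lambda')\leq F(\Lambda)-\gamma\log N$ for all dense proper sublattices $\Lambda'$. Then, along a subsequence, there are $\delta>0$ and a second admissible family, whose data we mark by a tilde, such that
$$\Pi(\widetilde Q)\leq N^{-n\delta}\Pi(Q),\qquad\Theta\leq N^{o(1)}\widetilde\Theta.$$
\end{lemma}

\begin{proof}
\emph{Step 1: preparations.} By Lemma \ref{dense} every proper sublattice $\Lambda'$ satisfies
\begin{equation}\label{dich}
F(\Lambda')\leq F(\Lambda)-\gamma\log N+C\qquad\text{or}\qquad\deg\Lambda'\leq C.
\end{equation}
Multiply the norm by a large constant and divide $Q$ by the same constant. This preserves admissibility, \eqref{dich} and the bound on $d_1(Q)$. By Lemma \ref{convex}(c) the old $\Theta$ is at most $C$ times the new one. It multiplies $\Pi(Q)$ by a bounded factor, which is absorbed at the end by decreasing $\delta$. So we may assume that $P\subset B_{1/(1000\sqrt n)}$.

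Write $L_j:=d_j(P)$ and $K_j:=d_j(Q)\geq L_j$. After passing to a subsequence,
$$L_j=N^{x_j+o(1)},\qquad K_j=N^{y_j+o(1)},$$
with $y_j\geq\gamma$. Let $s$ be the number of $j$ with $x_j=0$. Choose $\delta>0$ so that $(n+2)\delta$ is smaller than $\gamma$, than all positive $x_j$, and than all positive differences $x_j-y_i$. Put $M:=N^\delta$.

Let $z_1,\dots,z_n$ be orthonormal coordinates along the axes of $P$. Write $\C^n=V_1\oplus V_2$, where $V_1$ is spanned by the first $s$ axes. Let $p_1,p_2$ be the projections and $P_i:=p_iP$.

\emph{Step 2: the cell.} Assume that $s\geq1$. From $F(0)\leq F(\Lambda)+o(\log N)$ we get
$$\deg\Lambda\geq\log(K_1/L_1)-o(\log N)\geq(\gamma-o(1))\log N.$$
So in both cases of \eqref{dich} we have $\deg\Lambda'\leq\deg\Lambda-(\gamma-o(1))\log N$. By Lemma \ref{cover},
\begin{equation}\label{fat}
\text{the covering radius of $\Lambda$ is at most }M^{-2}.
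\end{equation}

Let $Y\subset V_1$ be the image of the unit ball of $E\otimes\C$ under the complex linear extension of $p_1\pi$. Since $K_1-L_s\to\infty$, the contribution of $Q$ to $P_1$ is negligible, and $Y\subseteq P_1\subseteq2Y$. Take linear coordinates $\zeta_i$ on $V_1$ in which $Y$ is the unit ball. The forms $\zeta_i\circ p_1\pi$ are then given by vectors $w_i\in E\otimes\C$ which are orthonormal for the hermitian product. By Takagi's factorization, after a unitary change of the $\zeta_i$ the complex symmetric matrix $(w_i\cdot w_j)$ is diagonal and nonnegative. This means that
$$\zeta_i(p_1\pi x)=a_i\langle x,e_i\rangle+\sqrt{-1}\,b_i\langle x,f_i\rangle,$$
where $a_i\geq b_i\geq0$, $a_i^2+b_i^2=1$, and the $e_i,f_i\in E$ are orthonormal. The vector $f_i$ is omitted when $b_i=0$.

Define $\delta_i$ and $\mathcal E\subseteq Y$ by \eqref{delta}. Let $\|\cdot\|'$ be the euclidean norm on $E$ obtained by stretching the direction $e_i$ by the factor $a_i/\delta_i$ and the direction $f_i$ by the factor $\max(1,b_i/\delta_i)$. By \eqref{fraction}, $\|\cdot\|\leq\|\cdot\|'\leq M\|\cdot\|$, and the covolume of $\Lambda$ is multiplied by $M^s$. The map $p_1\pi$ sends the complexified unit ball of $\|\cdot\|'$ into $2\mathcal E$.

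If $s=0$ we simply let $\|\cdot\|':=\|\cdot\|$.

\emph{Step 3: the new configuration.} Let $T=T_1\oplus T_2$, where $T_1$ maps $16\mathcal E$ onto the closed unit ball of $V_1$, and $T_2$ multiplies $z_j$ by $e^{L_j-L_j/M}$ for $j>s$. The map $T$ is expanding, $T_2P_2=P_2^{1/M}$, and $\log\|T_1\|\leq N^{o(1)}$. In particular the diameter of $TQ$ tends to zero.

Let $g_i$ be unit vectors along the axes of $TQ$, and let $K_i'\leq K_i$ be its depths. We define $\widetilde Q$ as the ellipsoid with axes $g_i$ and depths
$$K_i'':=\min(K_i',K_i/M).$$
Then $\Pi(\widetilde Q)\leq M^{-n}\Pi(Q)$ and
\begin{equation}\label{sandwich}
TQ\subseteq\widetilde Q\subseteq(TQ)^{1/M}.
\end{equation}
The new configuration is $E$ with the norm $4\|\cdot\|'$, the same lattice $\Lambda$, the map $T\pi$, and the ellipsoid $\widetilde Q$. For large $N$ its hull $\widetilde P$ lies in $\overline B_{1/4}$. For every sublattice we have
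\begin{equation}\label{hulls}
\widetilde P(\Lambda')\supseteq(4M)^{-1}TP(\Lambda').
\end{equation}

\emph{Step 4: admissibility.} We claim that for $j>s$,
\begin{equation}\label{thin}
|z_j|\leq\exp(-N^{-o(1)}L_j/M)\qquad\text{on }\widetilde P.
\end{equation}
We have $|z_j|\leq e^{-L_j/M}$ on $TP$, which contains the image of the new unit ball of $E\otimes\C$. So it is enough to check \eqref{thin} on the vectors $e^{-K_i''}g_i$. If $K_i''=K_i'$ the vector lies in $TQ\subseteq TP$. If $K_i''=K_i/M$ and $y_i\geq x_j$, its length is already small enough. If $y_i<x_j$, then $K_i\leq L_j/(2M)$ by the choice of $\delta$. Since $e^{-K_i'}g_i\in TP$, we then get
$$|z_j(g_i)|\leq e^{K_i-L_j/M}\leq e^{-L_j/(2M)}.$$
This proves the claim.

It follows that $\Pi(\widetilde P)\geq N^{-o(1)}M^{-(n-s)}\Pi(P)$. The degree of $\Lambda$ has dropped by $s\log M+O(1)$, so
$$\widetilde F(\Lambda)\geq F(\Lambda)-n\log M-o(\log N).$$
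Now let $\Lambda'$ be a proper sublattice. Its degree has not increased. By \eqref{hulls}, and since $T$ is expanding, no depth of its hull has increased by more than $\log(4M)$. So in the first case of \eqref{dich},
$$\widetilde F(\Lambda')\leq F(\Lambda')+o(\log N)\leq F(\Lambda)-(\gamma-o(1))\log N.$$
In the second case,
$$\widetilde F(\Lambda')\leq C+\log\Pi(\widetilde Q)\leq C+F(0)-n\log M.$$
In both cases $\widetilde F(\Lambda')\leq\widetilde F(\Lambda)+o(\log N)$, so the new family is admissible.

\emph{Step 5: the new function.} Let $u\leq0$ be psh on $B$ with $\sup_Pu=-D$, where $0<D<\infty$. On $V_1$ define
$$v(\zeta):=\sup_{w\in P_2}u(\zeta+w).$$
If $s\geq1$, then by our normalization of $P$ Lemma \ref{cell} applies to $v$, and gives $\zeta^0$ and $h$. We have $\zeta^0=p_1\pi x$ with $\|x\|\leq1/2$. By \eqref{fat} there is $\lambda\in\Lambda$ with $\|\lambda-x\|'\leq1/M$. For large $N$ we thus have $\|\lambda\|\leq3/4$ and $p_1\pi\lambda\in\zeta^0+\mathcal E$. If $s=0$ we take $\lambda=0$ and $h=v=-D$.

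For $z\in B$ define
$$\widetilde u(z):=u(\pi\lambda+T^{-1}z)-h\big(p_1(\pi\lambda+T^{-1}z)\big)-C_1D/M.$$
This function is psh, and we claim that it is nonpositive if the constant $C_1$ is large. The $V_1$-component $\zeta$ of $\pi\lambda+T^{-1}z$ lies in $\zeta^0+20\mathcal E$. The $V_2$-component lies in $P_2+P_2^{1-1/M}\subseteq P_2^{1-2/M}$. By Lemma \ref{convex}(a) the function $\phi(t):=\sup_{w\in P_2^t}u(\zeta+w)$ is convex on $[1/2,1]$. Since $\phi(1/2)\leq0$, $\phi(1)\leq h(\zeta)$ and $h\geq-CD$, we get
$$\phi(1-2/M)\leq(1-4/M)h(\zeta)\leq h(\zeta)+CD/M,$$
which proves the claim.

Let $Z:=T(2\mathcal E\times2P_2)$, and note that $2Z\subset B$. Since $p_2\pi\lambda+2P_2\supseteq P_2$, the bound on the mean of $h-v$ gives $\sup_Z\widetilde u\geq-CD/M$. As $P\supseteq\frac12(P_1\times P_2)$ and $\mathcal E\subseteq P_1$, \eqref{hulls} shows that $\widetilde P\supseteq(16M)^{-1}Z$. By Lemma \ref{convex}(c),
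$$\sup_{\widetilde P}\widetilde u\geq-C(\log M)D/M.$$

By the definition of $\widetilde\Theta$ there is $\lambda'\in\Lambda$ with $\|\lambda'\|\leq1/4$ such that $b:=T\pi\lambda'$ lies in $\overline B_{1/4}$ and
$$\sup_{b+\widetilde Q}\widetilde u\geq-C\widetilde\Theta(\log M)D/M.$$
The depths $K_i''$ tend to infinity, so \eqref{sandwich} gives $2\widetilde Q\subseteq(2TQ)^{1/(2M)}$. Lemma \ref{convex}(b), applied to $\widetilde u(b+z/2)$, then yields
$$\sup_{b+TQ}\widetilde u\geq2M\sup_{b+\widetilde Q}\widetilde u\geq-C\widetilde\Theta(\log M)D.$$
Using once more that $h\geq-CD$, we conclude that
$$\sup_{\pi(\lambda+\lambda')+Q}u\geq-C\widetilde\Theta(\log M)D.$$
Since $\|\lambda+\lambda'\|\leq1$, this shows that $\Theta\leq C(\log M)\widetilde\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that the proposition fails. Then for some $\kappa>0$ there is an admissible family with $\Theta\geq N^{\kappa-o(1)}$. Fix $\kappa$ and call such families \emph{bad}. Let $a\geq0$ be the infimum, over all bad families, of
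$$\limsup_{N\to\infty}\frac{\log\Pi(Q)}{\log N}.$$
The infimum is attained. Indeed, for each $j$ we can pick from some bad family one configuration, with index $N_j>N_{j-1}+1$, for which
$$\Pi(Q)\leq N_j^{a+1/j},\qquad\Theta\geq N_j^{\kappa-1/j},\qquad\max F\leq F(\Lambda)+\tfrac1j\log N_j.$$
These configurations form a bad family attaining $a$.

Every subsequence of this family is bad, so neither Lemma \ref{shallow} nor Lemma \ref{split} applies to any subsequence. Hence the assumptions of Lemma \ref{dilate} hold for some $\gamma>0$ and all large $N$. That lemma produces a bad family whose upper limit is at most $a-n\delta$, a contradiction.
\end{proof}

\section{The covering condition}\label{seccov}

\begin{proof}[Proof of Theorem \ref{A}]
Write $k:=N^m$.

(i)$\Rightarrow$(ii). Consider the configuration with $\Lambda=\Z^\ell\subset\R^\ell$, $\|h\|=|h|/N$, $\pi(h)=(cN)^{-1}\sum h_j\gamma_j$, and $Q=\overline B_{e^{-k}}$. Then $S(1)\subseteq S_N$ and $F(\Lambda)\geq\ell\log N$. For large $N$ the hull $P$ lies in $\overline B_{1/4}$, and it contains a fixed ball since $\Gamma$ spans $\C^n$.

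Let $\Lambda'$ be a sublattice and $A:=\{\lambda\in\Lambda':\|\lambda\|\leq1\}$. By Blichfeldt's theorem $\#A\geq e^{\deg\Lambda'}/C$. Take a maximal family of disjoint translates $h+A$, with $h\in\Z^\ell\cap[-N,N]^\ell$. It has at most $CN^\ell/\#A$ members, and the corresponding sets $h+A-A$ cover $\Z^\ell\cap[-N,N]^\ell$. Hence $S_N$ is covered by $CN^\ell e^{-\deg\Lambda'}$ translates of $2P(\Lambda')$. Each of these is covered by $C$ translates of the polydisc with the same axes and depths as $P(\Lambda')$, and those depths lie in $[1,k]$. So $(C_m)$ gives
$$N^{-o(1)}\Pi(P(\Lambda'))\leq CN^\ell e^{-\deg\Lambda'}$$
uniformly in $\Lambda'$, which shows that the family is admissible. Now (ii) follows from Proposition \ref{main}, using Lemma \ref{convex}(b) to pass from the fixed ball to $B_{1/2}$.

(ii)$\Rightarrow$(iii). By the Cauchy estimates $|f|\leq Ce^{-k}$ within distance $e^{-k}$ of $S_N$. Apply (ii) to $\log|f|$.

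(iii)$\Rightarrow$(i). Suppose that for some $\eps>0$ and arbitrarily large $N$, the set $S_N$ is covered by $q\leq N^{-\eps}\prod L_i$ translates of a polydisc with depths $1\leq L_i\leq k$. After multiplying $q$ by a constant, we may assume that the polydiscs are centered at points of $S_N$ and have radii $r_0e^{-L_i}$, where $r_0:=1/(2\sqrt n)$.

We ask a polynomial $f$ to have, at each center, vanishing Taylor coefficients for all multi-indices $\alpha$ with $\alpha_i<2k/L_i$ for every $i$. This amounts to at most $q\prod(3k/L_i)\leq CN^{-\eps}k^n$ linear conditions. So there is a solution of degree $D\leq CN^{-\eps/n}k$ with $|f|_1=1$. The Cauchy estimates on polydiscs of radius $r_0$ give $|f|\leq Ce^{-2k}\leq e^{-k}$ on $S_N$. But $|f|_{1/2}\geq2^{-D}$, contradicting (iii).

Finally assume (ii), and let $f\neq0$ be entire and vanish to order $t$ on $\Gamma_N$. Put $u(z):=\log|f(cNz)|-\log|f|_{cN}$. By the one-variable Schwarz lemma, $u\leq-tk/2$ within distance $e^{-k}$ of $S_N$. Thus for every $\eps>0$ and large $N$,
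$$\log|f|_{cN/2}\leq\log|f|_{cN}-tN^{m-\eps}.$$
Since $\log|f|_r$ is a convex function of $\log r$, its slope is at least $tN^{m-\eps}$ for $r\geq cN$. This is the Schwarz lemma with exponent $m-\eps$.
\end{proof}

\section{Determinants}

By the definition of $\mu$, every subspace $W\subseteq\C^n$ satisfies
\begin{equation}\label{mu}
\rk(\Gamma\cap W)-\mu\dim W\leq\ell-\mu n.
\end{equation}
The next lemma says that $(C_\mu)$ can only fail if \eqref{mu} is destroyed by very small perturbations.

\begin{lemma}\label{near}
Assume that $(C_\mu)$ fails. Then there is $\eps>0$ such that for arbitrarily large integers $H$ the following holds. There are a subspace $W$ of dimension $w<n$ and $\Z$-linearly independent $v_1,\dots,v_\rho\in\Gamma_H$ with
$$\operatorname{dist}(v_i,W)\leq\exp(-H^{\mu+\eps}),\qquad\rho-\mu w>\ell-\mu n.$$
\end{lemma}

\begin{proof}
For some $\eps_0>0$ and arbitrarily large $N$, the set $S_N$ is covered by $q\leq N^{-\eps_0}\prod L_i$ translates of a polydisc $U=\{|z_i|\leq e^{-L_i}\}$. By the box principle the symmetric convex body
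$$\mathcal K:=\Big\{h\in[-2N,2N]^\ell:(cN)^{-1}\sum h_j\gamma_j\in2U\Big\}$$
contains at least $N^\ell/q$ points of $\Z^\ell$. It also contains at most $C\prod\max(1,1/m_j)$ of them, where $m_j\geq1/(2N)$ are its successive minima (see e.g.\ \cite{BHW}). Along a subsequence,
$$L_i=N^{x_i+o(1)},\qquad\min(1,m_j)=N^{y_j-1+o(1)},$$
with $x_i\in[0,\mu]$ and $y_j\in[0,1]$. Comparing the two counts gives $\sum y_j\leq\sum x_i-\eps_0$, so
$$\int_0^1\#\{j:y_j>t\}\,dt<\mu\int_0^1\#\{i:x_i>\mu t\}\,dt.$$
Hence there is $t\in(0,1)$, different from all $y_j$ and all $x_i/\mu$, such that $\ell-\rho<\mu(n-w)$, where $\rho:=\#\{j:y_j<t\}$ and $w:=\#\{i:x_i<\mu t\}$.

Let $H:=\lceil N^t\rceil$, and let $W$ be defined by $z_i=0$ for all $i$ with $x_i>\mu t$. Independent integer vectors realizing the first $\rho$ minima of $\mathcal K$ give the required $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
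Suppose that $(C_\mu)$ fails, and take $v_i$ and $W$ as in Lemma \ref{near}. By \eqref{mu} the complex span of the $v_i$ has dimension larger than $w$. Choose $w+1$ of them that are $\C$-linearly independent, and complete them to a basis of $\C^n$ using some of the $\gamma_j$. The determinant of this basis is nonzero and at most $CH^n\exp(-H^{\mu+\eps})$ in absolute value. This contradicts the assumption.
\end{proof}

\section{Logarithms of algebraic numbers}\label{seclog}

In this section $\Gamma\subset\mathcal L^n$ and $\mu\geq4n+1$. We suppose that $(C_\mu)$ fails, and take $H$ large and $W,v_1,\dots,v_\rho$ as in Lemma \ref{near}. Let
$$\Sigma_j:=\Big\{\sum s_iv_i:s_i\in\Z,\ 0\leq s_i\leq jH\Big\}.$$
For a subspace $R$, let $q_R$ be the number of classes of $\Sigma_1$ modulo $R$, and let $\rho_R$ be the rank of the image of $\sum\Z v_i$ in $\C^n/R$. Then $q_R\geq H^{\rho_R}$. Since $\rk(\Gamma\cap R)\geq\rho-\rho_R$, we get from \eqref{mu} that
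\begin{equation}\label{forbidden}
\rho_R>\mu(w-\dim R)\qquad\text{for every subspace }R.
\end{equation}
We will find a subspace for which this fails.

Let $D=H^\theta$, where $1\leq\theta\leq4n-2$ is an integer. Let $r$ be the rank of the matrix $(e^{\alpha\cdot z})$, where $\alpha\in\{0,\dots,D\}^n$ and $z\in\Sigma_n$.

\begin{lemma}\label{upper}
Assume that $\Sigma_n$ is a union of $q$ sets, each within distance $\exp(-H^\mu/2)$ of an affine subspace of dimension $w'$. Then $r\leq Cq(DH^2)^{w'}$.
\end{lemma}

\begin{proof}
Put $X:=DH^2\leq H^{4n}$, and let $\mathcal D$ be a nonzero minor of size $r$. The entries of the matrix are monomials of degree at most $CX$ in finitely many fixed algebraic numbers and their inverses, and $r\leq(D+1)^n$. So Liouville's inequality gives $\log|\mathcal D|\geq-CrX$.

Let $K:=C_2X$, where $C_2$ is a large integer constant. Replace each $z$ by its projection $z'$ to the corresponding affine subspace, and then $e^{\alpha\cdot z'}$ by $\sum_{j<K}(\alpha\cdot z')^j/j!$. Since $|\alpha\cdot z'|\leq CX$ and $X=o(H^\mu)$, this changes each entry by at most $e^{-K}$. The new matrix has rank at most $qK^{w'}$.

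If $r\geq2qK^{w'}$, then at least half of the singular values of our submatrix are at most $re^{-K}$, while all of them are at most $e^{CX}$. Thus $\log|\mathcal D|\leq CrX-rK/2$, with $C$ independent of $C_2$. For $C_2$ large this is a contradiction.
\end{proof}

\begin{lemma}\label{lower}
There is a subtorus $T\subseteq(\C^*)^n$, with Lie algebra $R$ of dimension $e$, such that
$$\operatorname{ht}(T)D^e\leq Cr,\qquad q_RD^e\leq CrH^{2(n-e)}.$$
\end{lemma}

\begin{proof}
We first find $T$ with
\begin{equation}\label{hilb}
\#(\exp(\Sigma_1)T/T)\operatorname{ht}(T)D^e\leq Cr.
\end{equation}
If $r\geq(D+1)^n/(4n)$ we take the whole torus. Otherwise let $g:=\lfloor(D+1)^n/(2nr)\rfloor$, choose a point $\xi$ whose coordinates are algebraically independent, and put
$$\Xi:=\exp(\Sigma_1)\cdot\{1,\xi,\dots,\xi^{g-1}\}.$$
The products of $n$ elements of $\Xi$ lie in $ng$ translates of $\exp(\Sigma_n)$. They therefore impose at most $ngr<(D+1)^n$ conditions on polynomials of degree at most $D$ in each variable, and Theorem \ref{zero} gives a subtorus $T\neq(\C^*)^n$. The powers of $\xi$ are distinct modulo $T\cdot(\overline{\mathbb Q}{}^*)^n$, so $\#(\Xi T/T)=g\,\#(\exp(\Sigma_1)T/T)$. This gives \eqref{hilb}, and with it the first inequality.

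If $z,z'\in\Sigma_1$ have the same image modulo $T$, then $z-z'\in R+2\pi i\Z^n$ and $|z-z'|\leq CH^2$. The orthogonal projection of $\Z^n$ to $R^\perp$ is a lattice of rank $n-e$, with covolume $1/\operatorname{ht}(T)$ and covering radius at most $\sqrt n$. It has at most $C\operatorname{ht}(T)H^{2(n-e)}$ points of norm at most $CH^2$. Together with \eqref{hilb} this gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
First take $\theta=2n-1$. Lemma \ref{upper}, with $q=1$ and the subspace $W$, gives $r\leq CH^{(\theta+2)w}$. Let $T$, $R$ and $e$ be as in Lemma \ref{lower}. Since $\operatorname{ht}(T)\geq1$ we have $\theta(e-w)\leq2w<\theta$, so $e\leq w$. Moreover
$$q_R\leq CH^{(2n+1)(w-e)+2n}.$$
If $e<w$, then $\rho_R\leq(4n+1)(w-e)$, contradicting \eqref{forbidden}. Hence $e=w$, and
$$q_R\leq CH^{2n},\qquad\operatorname{ht}(T)\leq CH^{2w}.$$

By \eqref{forbidden} some $v_i$, say $v_1$, is not in $R$. The subspace $R$ is cut out by linear forms whose coefficients are, up to sign, its Pl\"ucker coordinates. So there is an integer linear form $\chi$, with coefficients at most $CH^{2w}$, which vanishes on $R$ but not at $v_1$. Either $\chi(v_1)$ is a nonzero multiple of $2\pi i$, or Liouville's inequality applies to $e^{\chi(v_1)}-1$. In both cases
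$$|\chi(v_1)|\geq\exp(-CH^{2n}).$$
Let $y^W$ denote the orthogonal projection of a vector $y$ to $W$. Since $\mu>2n$, the same kind of bound holds for $\chi(v_1^W)$. In particular $W':=W\cap\ker\chi$ has dimension $w-1$.

If $y$ is the difference of two points of $\Sigma_n$ in the same class modulo $R$, then $\chi(y)=0$ and $|y-y^W|\leq CH\exp(-H^\mu)$. So the point
$$y^W-\frac{\chi(y^W)}{\chi(v_1^W)}v_1^W\in W'$$
is within distance $\exp(-H^\mu/2)$ of $y$. The set $\Sigma_n$ is a union of at most $n^\ell$ translates of $\Sigma_1$, so it has at most $CH^{2n}$ classes modulo $R$. Thus Lemma \ref{upper} applies with $q\leq CH^{2n}$ and $w'=w-1$.

We now take $\theta=4n-2$, and get $r\leq CH^{4nw-2n}$. Lemma \ref{lower} gives a new subspace $R'$, of dimension $e'$, with
$$q_{R'}\leq CH^{4nw-2n-(4n-2)e'+2(n-e')}=CH^{4n(w-e')}.$$
It follows that $e'\leq w$ and $\rho_{R'}\leq4n(w-e')\leq\mu(w-e')$. This contradicts \eqref{forbidden}, so $(C_\mu)$ holds.
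\end{proof}

\begin{thebibliography}{Wa00}

\bibitem[Ban]{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993).

\bibitem[BHW]{BHW} U. Betke, M. Henk and J. M. Wills, \emph{Successive-minima-type inequalities}, Discrete Comput. Geom. 9 (1993).

\bibitem[BL]{BL} E. Bombieri and S. Lang, \emph{Analytic subgroups of group varieties}, Invent. Math. 11 (1970).

\bibitem[DF]{DF} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988).

\bibitem[FN]{FN} S. Fischler and M. Nakamaye, \emph{Seshadri constants and interpolation on commutative algebraic groups}, Ann. Inst. Fourier 64 (2014).

\bibitem[Gra]{Gra} F. Gramain, \emph{Lemme de Schwarz pour des produits cart\'esiens}, Ann. Math. Blaise Pascal 8 (2001).

\bibitem[Gry]{Gry} D. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984).

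\bibitem[Lau]{Lau} M. Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque 198--200 (1991).

\bibitem[Mas]{Mas} D. W. Masser, \emph{On polynomials and exponential polynomials in several complex variables}, Invent. Math. 63 (1981).

\bibitem[Mor]{Mor} J.-C. Moreau, \emph{Lemmes de Schwarz en plusieurs variables et applications arithm\'etiques}, S\'eminaire Lelong--Skoda, Lecture Notes in Math. 822, Springer, 1980.

\bibitem[Niv]{Niv} S. Nivoche, \emph{Transcendental versions in $\C^n$ of the Nagata conjecture}, arXiv:1906.08518.

\bibitem[Phi]{Phi} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).

\bibitem[Ro1]{Roy1} D. Roy, \emph{Interpolation formulas and auxiliary functions}, J. Number Theory 94 (2002).

\bibitem[Ro2]{Roy2} D. Roy, \emph{Interpolation sur des perturbations d'ensembles produits}, Bull. Soc. Math. France 130 (2002).

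\bibitem[Stu]{Stu} U. Stuhler, \emph{Eine Bemerkung zur Reduktionstheorie quadratischer Formen}, Arch. Math. 27 (1976).

\bibitem[Wa79]{Wa79} M. Waldschmidt, \emph{Nombres transcendants et groupes alg\'ebriques}, Ast\'erisque 69--70 (1979).

\bibitem[Wa81]{Wa81} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981).

\bibitem[Wa00]{Wa00} M. Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

\bibitem[Wa09]{Wa09} M. Waldschmidt, \emph{Auxiliary functions in transcendence proofs}, arXiv:0908.4024.

\end{thebibliography}

\end{document}
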